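\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\olB}{\overline{B}}
\newcommand{\Le}{\Lambda_{\mathrm e}}
\newcommand{\Ge}{G_{\mathrm e}}
\newcommand{\Fe}{\mathcal F_{\mathrm e}}
\newcommand{\Ve}{\mathcal V_{\mathrm e}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bE}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Ampleness by restriction to curves]{Ampleness of the augmented Hodge line bundle by restriction to curves}
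\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Griffiths, Laza and Robles attach to a period map a compact Hausdorff space $\hat\wp{}^0$, modeled on the Satake--Baily--Borel compactification. Their main theorem is that, if this space is complex analytic, the descended augmented Hodge line bundle is ample on it. We give a short proof in which the Hodge metric is estimated only on curves. It uses neither the several-variable $\mathrm{SL}(2)$--orbit theorem nor a local Torelli hypothesis. We also treat directly the descent that the theorem presupposes. A power of the full Griffiths bundle always descends. A power of the augmented Hodge line bundle descends in even weight and in weight one, but need not do so in weight three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli spaces of polarized abelian varieties and $K3$ surfaces have Satake--Baily--Borel compactifications. Their boundary points record the graded pieces of limiting mixed Hodge structures, and they are projective because the Hodge line bundle is ample on them. With a view to other moduli spaces, Green, Griffiths, Laza and Robles \cite{GGLR} proposed a completion of this kind for an arbitrary period map. They proved the corresponding ampleness statement on the assumption that the completion is an analytic space. Our purpose is to give a short proof of their theorem.

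\subsection{The ampleness theorem}

Let $\olB$ be a smooth projective variety and $Z=\bigcup Z_i$ a simple normal crossing divisor. Let $(\bV,Q)$ be a polarized integral variation of Hodge structure on $B=\olB\setminus Z$, effective of weight $n\ge1$, with unipotent local monodromy. It makes no difference below whether the period map is regarded as taking values in a quotient of a period domain or of a Mumford--Tate domain. Write $\Fe^p\subset\Ve$ for the canonical extensions of the Hodge bundles. The \emph{augmented Hodge line bundle} and the \emph{full Griffiths bundle} are
\[
 \Le=\bigotimes_{p=\lceil (n+1)/2\rceil}^{n}\det\Fe^p
 \qquad\text{and}\qquad
 \Ge=\bigotimes_{p=1}^{n}\det\Fe^p .
\]

We write $f:\olB\to X$ for the completed period map $\hat\Phi{}^0:\olB\to\hat\wp{}^0$ of \cite{GGLR}, recalled in \S\ref{S:X}. We say that \emph{$X$ is analytic} if it has been given the structure of a reduced complex space for which $f$ is holomorphic. Conjecture 1.1.9 of \cite{GGLR} asserts that there is such a structure which is moreover normal and compatible with the strata.

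\begin{theorem}\label{T:ample}
Assume that $X$ is analytic. Let $L$ be a holomorphic line bundle on $X$ such that $f^*c_1(L)$ is a positive multiple of $c_1(\Le)$, or of $c_1(\Ge)$. Then $L$ is ample.
\end{theorem}

Taking for $L$ the descent of a power of $\Le$, we obtain the main result \cite[Theorem 1.1.15]{GGLR}. That theorem also assumes the rest of the conjecture, and that the differential of the period map is generically injective. Neither is needed here.

In \cite{GGLR} the existence of $L$ is quoted from Green--Griffiths--Robles \cite{GGR}. This is a separate question, which plays no role in the proof of Theorem \ref{T:ample}. We include a direct treatment of it.

\begin{theorem}\label{T:descent}
Assume that $X$ is analytic and normal. Then a positive power of $\Ge$ is the pullback of a holomorphic line bundle on $X$. If $n$ is even or $n=1$, the same holds for $\Le$.
\end{theorem}

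\begin{corollary}
If $X$ is analytic and normal, then it is projective, whatever the weight.
\end{corollary}

\begin{remark}[\emph{Odd weight}]
The restriction on $n$ is necessary. In \S\ref{S:example} we give a variation of weight three which satisfies local Torelli and the conjecture, but for which no power of $\Le$ descends holomorphically. So in odd weight $n\ge3$ the descent statement \cite[Theorem 1.1.13]{GGLR} has to be either taken as a hypothesis or read with $\Ge$ in place of $\Le$. Theorem \ref{T:ample} covers both readings.
\end{remark}

\subsection{Degrees on curves}

From now on $M$ denotes either $\Le$ or $\Ge$. Each open stratum $Z_I^*$ of $(\olB,Z)$, including $Z_\emptyset^*=B$, carries a weight-graded variation of Hodge structure. Its Hodge metric gives a semipositive Chern form $\omega_I$ for $M|_{Z_I^*}$ (\S\ref{S:chern}). All that we need to know about these forms at infinity is the following.

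\begin{proposition}\label{P:curve}
If $C\subset\olB$ is an irreducible curve whose generic point lies in $Z_I^*$, then
\[
 M\cdot C=\int_{C\cap Z_I^*}\omega_I .
\]
In particular, $M$ is nef.
\end{proposition}

Positive degree on curves does not imply ampleness. But the proposition gives more than a sign. Suppose that $\omega_I$ is positive definite on a subvariety $T$ at a single smooth point $y$. The part of the integral over a fixed ball about $y$ already shows that $M\cdot C\ge\varepsilon\mult_yC$ for all curves $C\subset T$, with $\varepsilon>0$ independent of $C$. This forces $M^{\dim T}\cdot T>0$, which is what the Nakai--Moishezon criterion requires. We therefore never multiply singular Chern forms, and never compare the forms on different strata.

\subsection{Earlier work}

The proof in \cite{GGLR} rests on a formula for the limits of Chern forms along the strata (Theorem 1.2.2 there). That formula occupies \S4 and the appendix of that paper, and uses the several-variable $\mathrm{SL}(2)$--orbit theorem \cite{CKS}. It is combined with Koll\'ar's theorem on Chern currents \cite{Ko87}, Boucksom's criterion for bigness \cite{Bo}, and an induction using Fujita vanishing, adapted from Bakker--Brunebarbe--Tsimerman \cite{BBT}. None of these is used here.

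Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT} have since proved by o-minimal methods that $\Ge$ is always semiample, and Hu--Liu--Shen \cite{HLS} have reproved this without o-minimality. These results are deeper than Theorem \ref{T:ample}, because they construct the contraction that we assume, and we do not reprove them. Bigness on subvarieties and triviality near the fibres are preliminary steps in those works. In \cite[Lemma 2.4]{HLS}, for example, bigness comes from the extended curvature current and Boucksom's volume inequality.

Our ingredients are classical, and what we offer is the way they are combined. Proving projectivity by the Nakai--Moishezon criterion on an algebraic space is the method of \cite{Ko90}. Liu--Shen \cite{LS} apply it to boundary divisors on toroidal completions of period maps. The blow-up in \S\ref{S:positive} comes from the proof of Seshadri's criterion, and area bounds for Seshadri constants are familiar \cite[\S\S1.4, 5.1, 5.3]{La}. For a curve meeting $B$, Proposition \ref{P:curve} is due to Peters \cite{Pe}. Lemma \ref{L:rank}, which extends it to the boundary, is known as part of the admissibility of the boundary variations; see \cite[\S2]{CK89} and \cite[Lemma 4.1]{HLS}. We prove it by counting dimensions.

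For $\Ge$, Theorem \ref{T:descent} is due to \cite{GGR}, as is the idea of using a filtration opposite to the Hodge filtration that is constant along a fibre; see also \cite[Proposition 3.13]{BFMT}. The use of Kronecker's theorem to show that a monodromy character has finite order goes back to Deligne \cite[\S4.2]{De}.

\section{The completion and its Hodge bundles}

This section fixes notation. The results on degenerations that we quote are stated in Appendix \ref{S:app}.

\subsection{Variations on the strata}

Set $Z_I=\bigcap_{i\in I}Z_i$ and $Z_I^*=Z_I\setminus\bigcup_{j\notin I}Z_j$. The sum of the residues of the connection along the $Z_i$, $i\in I$, is a nilpotent endomorphism of $\Ve|_{Z_I}$. Its weight filtration $\cW^I$, centered at $n$, is a filtration by subbundles. The bundle
\[
 \cH^I=\bigoplus_k\cH^I_k,\qquad \cH^I_k=\cW^I_k/\cW^I_{k-1},
\]
on the \emph{closed} stratum $Z_I$ inherits a logarithmic connection with commuting nilpotent residues (\S\ref{S:lmhs}). Over $Z_I^*$, the filtration $F$ induced by $\Fe$ makes each $\cH^I_k$ a polarized variation of Hodge structure of weight $k$. Let $\Phi_I^0$ be the joint period map of these variations.

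\subsection{The completed period map}\label{S:X}

In \cite[\S\S2.1--2.3]{GGLR} the strata with equivalent weight filtrations are collected into sets $Z_W$. The $\Phi^0_I$, followed by maps with finite fibres on their images, assemble to a map $\Phi^0_W$ on $Z_W$. The points of the compact Hausdorff space $X$ are the connected components of the fibres of the $\Phi_W^0$, and $f$ is the tautological map. We use only two consequences of this definition. First, $f$ is surjective with connected fibres. Second, for a holomorphic disc $g:\Delta\to Z_I^*$,
\begin{equation}\label{E:fibres}
 f\circ g\ \text{is constant}\iff \Phi^0_I\circ g\ \text{is constant}.
\end{equation}
The right-hand side says that the Hodge filtration on $g^*\cH^I$ is flat.

\subsection{Chern forms}\label{S:chern}

Write $M=\bigotimes_{p\in P}\det\Fe^p$. Let $\omega_I$ be the Chern form of the Hodge metric on $\bigotimes_{p\in P}\det F^p\cH^I$ over $Z_I^*$. The differential of a local lift of $\Phi^0_I$ sends a tangent vector $\xi$ to the maps $\theta^p(\xi):\Gr_F^p\cH^I\to\Gr_F^{p-1}\cH^I$ induced by the connection.

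By Griffiths' curvature formula \cite[Theorem 5.2]{Gr}, the Hermitian form associated with the Chern form of $\det\Gr^p_F$ is $\|\theta^p(\xi)\|^2-\|\theta^{p+1}(\xi)\|^2$, up to a universal positive constant. For $\det F^p$ the sum telescopes to $\|\theta^p(\xi)\|^2$. Now $Q$ induces a flat perfect pairing on $\cH^I$, under which $\theta^p$ and $-\theta^{n+1-p}$ are transposes. For $1\le p\le n$, at least one of $p$ and $n+1-p$ lies in $P$. Hence
\begin{equation}\label{E:kernel}
 \omega_I\ge0,\quad\text{and the null space of $\omega_I$ is }\ker d\Phi^0_I .
\end{equation}

\section{Proof of the ampleness theorem}

Here we deduce Theorem \ref{T:ample} from Proposition \ref{P:curve}, which is proved in \S\ref{S:curves}.

\subsection{Numerical criteria}\label{S:criteria}

We use three general facts, none of which involves Hodge theory.

\smallskip\noindent
\emph{Lelong's inequality} \cite[Ch.~3, \S2]{GH}. If $C$ is a closed analytic curve in the unit ball of $\bC^d$, then $\int_C\frac{\sqrt{-1}}{2\pi}\partial\bar\partial|z|^2\ge\mult_0C$.

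\smallskip\noindent
\emph{Kleiman's theorem} \cite[Theorem 1.4.9]{La}. A nef $\bQ$--divisor $D$ on an irreducible projective variety of dimension $d$ satisfies $D^d\ge0$.

\smallskip\noindent
\emph{The Nakai--Moishezon criterion.} Let $X$ be a reduced compact complex space that is the holomorphic image of a projective variety. A line bundle $L$ on $X$ is ample if $L^{\dim Y}\cdot Y>0$ for every irreducible analytic subset $Y$ of positive dimension. (Such an $X$ is Moishezon \cite[\S3]{Ue}, hence a proper algebraic space \cite[Theorem 7.3]{Ar}, and the criterion is then \cite[Theorem 3.11]{Ko90}.)

\subsection{Positivity on subvarieties}\label{S:positive}

\begin{lemma}\label{L:positive}
Let $T\subset\olB$ be an irreducible subvariety of dimension $d>0$ on which $f$ is generically finite. Then $M^d\cdot T>0$.
\end{lemma}

\begin{proof}
Let $Z_I^*$ be the stratum containing the generic point of $T$. Choose a smooth point $y$ of $T\cap Z_I^*$ which is isolated in its fibre of $f|_T$, and near which a local lift of $\Phi^0_I|_T$ has constant rank. That rank is $d$. Otherwise $\Phi_I^0$ would be constant on an embedded disc in $T$ through $y$, and so would $f$, by \eqref{E:fibres}. By \eqref{E:kernel}, $\omega_I|_T$ is positive definite at $y$. So there are a coordinate ball $\{|z|<1\}\subset T\cap Z_I^*$ centered at $y$ and a rational number $\varepsilon>0$ such that
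\[
 \omega_I|_T\ \ge\ \varepsilon\,\tfrac{\sqrt{-1}}{2\pi}\,\partial\bar\partial|z|^2\qquad\text{on the ball.}
\]

Let $C\subset T$ be an irreducible curve through $y$. Its generic point lies in $Z_I^*$. Apply Proposition \ref{P:curve} and discard the nonnegative part of the integral outside the ball. Lelong's inequality gives
\begin{equation}\label{E:seshadri}
 M\cdot C\ \ge\ \varepsilon\mult_yC .
\end{equation}
This also holds for curves that miss $y$, since $M$ is nef.

Let $\mu:T'\to T$ be the blow-up of $y$, with exceptional divisor $E$. The class $\mu^*M-\varepsilon E$ is positive on curves in $E$, and nonnegative on all other curves by \eqref{E:seshadri}. By Kleiman's theorem,
\[
 0\ \le\ (\mu^*M-\varepsilon E)^d\ =\ M^d\cdot T-\varepsilon^d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ample}]
Write $f^*c_1(L)=m\,c_1(M)$ with $m>0$. Let $Y\subset X$ be irreducible of dimension $d>0$. By Chow's theorem $f^{-1}(Y)$ is projective. Among its irreducible subvarieties that map onto $Y$, choose one, $T$, of least dimension.

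We claim that $\dim T=d$. If not, every fibre of $T\to Y$ has positive dimension and so meets a given hyperplane section of $T$. A component of that section then maps onto $Y$, contrary to the choice of $T$.

Thus $T\to Y$ is generically finite, of some degree $e>0$. By the projection formula and Lemma \ref{L:positive},
\[
 e\,(L^d\cdot Y)=m^d\,(M^d\cdot T)>0 .
\]
So $L$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\section{Hodge bundles on curves at infinity}\label{S:curves}

\subsection{Restriction to a closed stratum}

\begin{lemma}\label{L:rank}
The intersections $\Fe^p\cap\cW^I_k$ have locally constant rank on all of $Z_I$. Consequently the $F^p\cH^I$ are subbundles of $\cH^I$ over $Z_I$, and $\det\Fe^p|_{Z_I}\simeq\det F^p\cH^I$.
\end{lemma}

\begin{proof}
For any mixed Hodge structure $S$ with $F^0S=S$, Hodge symmetry gives
\[
 \sum_{p\ge1}\dim F^pS=\tfrac12\sum_l l\,\dim\Gr^W_lS .
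\]
Let $b\in Z_I$, say $b\in Z_J^*$ with $J\supset I$, and let $(V,W^J,F(b))$ be the limiting mixed Hodge structure at $b$. The operator $\sum_{i\in I}N_i$ is a morphism of type $(-1,-1)$. The subspace $W^I_k$ is built from the kernels and images of its powers by sums and intersections, so it is a mixed Hodge substructure. By Theorem \ref{T:lmhs}(c), the weights of $\Gr_j^{W^I}$ are distributed symmetrically about $j$. Taking $S=W^I_k$, we get
\[
 \sum_{p\ge1}\dim\bigl(F^p(b)\cap W^I_k\bigr)=\tfrac12\sum_{j\le k}j\,\dim\Gr_j^{W^I}.
\]
The right side is a locally constant function of $b\in Z_I$. Each term on the left is upper semicontinuous. So each term is locally constant.

The bundles $\Fe^p\cap\cW^I_k$ therefore filter $\Fe^p|_{Z_I}$, and the successive quotients are the subbundles $F^p\cH^I_k\subset\cH^I_k$.
\end{proof}

\subsection{Proof of Proposition \ref{P:curve}}

Let $g:\tilde C\to Z_I$ be the normalization of $C$, and put $C^*=g^{-1}(Z_I^*)$. The connection on $g^*\cH^I_k$ is logarithmic with nilpotent residues. So this bundle is the canonical extension of a polarized variation on $C^*$ with unipotent local monodromy. By Lemma \ref{L:rank},
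\[
 g^*M\simeq\bigotimes_{p\in P}\bigotimes_k g^*\det F^p\cH^I_k ,
\]
and each factor is a line subbundle of an exterior power of $g^*\cH^I_k$.

Let $t$ be a coordinate centered at a point of $\tilde C\setminus C^*$, let $s$ be a local frame of $g^*M$ there, and put $\varphi=-\log\|s\|^2$. By Theorem \ref{T:norm},
\[
 |\varphi|=O\bigl(\log\log|t|^{-1}\bigr).
\]
By \eqref{E:kernel}, $\varphi$ is subharmonic for $t\neq0$. Applying the maximum principle to $\varphi+\delta\log|t|$ and letting $\delta\downarrow0$ shows that $\varphi$ is bounded above near $0$. It therefore extends as a subharmonic function. Its Laplacian has no atom at $0$, because $\varphi/\log|t|\to0$.

So the curvature of $g^*M$ is a measure on $\tilde C$ that equals $g^*\omega_I$ on $C^*$ and has no mass at the remaining points. Its total mass is $\deg g^*M$.\qed

\medskip
This completes the proof of Theorem \ref{T:ample}.

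\section{Descent to the completion}

To prove Theorem \ref{T:descent} we show that, near a fibre of $f$, the bundle $\Ge$ is flat with finite monodromy.

\subsection{A flat complement to the Hodge filtration}

For a mixed Hodge structure $(V,W,F)$ and an integer $p$, put
\[
 E_p=\sum_kW_k\cap F^{k-p+1}\subset V_\bC .
\]
In Deligne's splitting, where $W_k=\bigoplus_{r+s\le k}I^{r,s}$ and $F^p=\bigoplus_{r\ge p}I^{r,s}$, this is $\bigoplus_{s<p}I^{r,s}$. Hence
\begin{equation}\label{E:opposite}
 \Gr^W_kE_p=F^{k-p+1}\Gr^W_k
 \qquad\text{and}\qquad
 V_\bC=F^p\oplus\overline{E_p},
\end{equation}
the second identity because it holds on every $\Gr^W_k$.

Apply this to the limiting mixed Hodge structure at $b\in Z_J^*$, in a chart $U$ as in \S\ref{S:local}. The $N_j$, $j\in J$, preserve $W_k$ and $E_p$. So these subspaces define local subsystems of $\bV_\bC$ on $U\cap B$. Their germs at $b$ do not depend on the chart, since a change of coordinates moves $F(b)$ by an operator $\exp(\sum c_jN_j)$.

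\begin{lemma}\label{L:flat}
Let $A$ be a fibre of $f$. There are a neighborhood $O$ of $A$ and local subsystems $\bW_k$, $\bE_p$ of $\bV_\bC|_{O\cap B}$ having these germs at every $b\in A$.
\end{lemma}

\begin{proof}
A section of a sheaf over a compact subset of a manifold extends to a neighborhood. So it suffices to show that the subsystems defined at $b\in A\cap Z_J^*$ have the correct germ at each point $x$ of the connected component $A'$ of $A\cap U$ through $b$.

Any two points of the connected analytic space $A'$ are joined by a chain of holomorphic discs $g:\Delta\to A'$. Given such a disc, let $I\subset J$ be such that $g(t)\in Z_I^*$ for $t$ outside a discrete set $\Sigma$. By \eqref{E:fibres}, the Hodge filtration of $g^*\cH^I$ is flat over $\Delta\setminus\Sigma$.

\smallskip\noindent\emph{Step 1: the weight filtration.}
The Hodge metric on $g^*\cH^I$ is also flat. The monodromy about $t_0\in\Sigma$ is thus unitary and unipotent, hence trivial. If $g(t_0)\in Z_{I'}^*$, the logarithm of this monodromy is induced by $\sum_{j\in I'\setminus I}a_jN_j$, where $a_j>0$ is the order of $t_j\circ g$ at $t_0$. By Theorem \ref{T:lmhs}(c), the filtration induced by $W^{I'}$ on $\Gr_k^{W^I}$ is concentrated in degree $k$. That is, $W^{I'}=W^I$. So the weight filtration equals $W=W^J$ at every point of $A'$.

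\smallskip\noindent\emph{Step 2: the complement.}
The limiting Hodge filtration at $x\in A'$ differs from $F(x)$ by an operator $\exp(\sum_{j\in J}c_jN_j)$. This operator acts trivially on $\Gr^W$, so $(V,W,F(x))$ is a mixed Hodge structure; denote its subspace $E_p$ by $E_p(x)$. The operator also preserves $E_p(b)$. It therefore remains to show that $E_p(x)=E_p(b)$.

By Lemma \ref{L:rank} and \eqref{E:opposite}, the spaces $E_p(g(t))$ form a holomorphic subbundle $\mathcal E$ of $V\otimes\cO_\Delta$. Let $\nabla'$ be the pullback of the connection $\nabla^I$ of \S\ref{S:local}. Transversality and the flatness of $F$ on $\Gr^W_k$ give
\[
 \nabla'_{\partial/\partial t}(W_k\cap F^q)\ \subset\ W_k\cap F^q+W_{k-1}\cap F^{q-1}
\]
off $\Sigma$. Hence $\nabla'$ preserves $\mathcal E$. It also preserves the constant subbundle $E_p(b)\otimes\cO_\Delta$. So the projection
\[
 u:\mathcal E\to (V_\bC/E_p(b))\otimes\cO_\Delta
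\]
is a flat holomorphic section of a bundle with a logarithmic connection whose residues are nilpotent. If $u$ had a zero of finite order $\nu>0$, then $-\nu$ would be an eigenvalue of the residue there. Therefore, if $u$ vanishes at one point of $\Delta$, it vanishes identically. The equality $E_p(x)=E_p(b)$ thus propagates along chains of discs.
\end{proof}

\subsection{Finiteness of the monodromy}

The polarization of $\Gr^W_k$ depends on the stratum, so monodromy along a fibre need not preserve it. The next lemma allows for this.

\begin{lemma}\label{L:root}
Let $H$ be an effective polarizable integral Hodge structure of weight $k$. Let $\gamma$ be an automorphism of the lattice that preserves the Hodge decomposition. Then $\chi(\gamma)=\prod_r\det(\gamma|H^{r,k-r})^r$ is a root of unity.
\end{lemma}

\begin{proof}
The number $\chi(\gamma)$ is an algebraic integer. Hodge symmetry gives $|\chi(\gamma)|^2=(\det\gamma)^k$, and so $|\chi(\gamma)|=1$.

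Let $\gamma^\dagger$ be the adjoint of $\gamma$ for a polarization. It is rational, preserves the Hodge decomposition, and is also the adjoint of $\gamma$ for the Hodge metric. Let $\sigma\in\mathrm{Aut}(\bC)$ act on $H_\bQ\otimes\bC$ through the second factor. The subspace $\sigma H^{r,k-r}$ is stable under $\gamma$ and $\gamma^\dagger$, so their determinants on it are complex conjugates. These determinants are $\sigma\det(\gamma|H^{r,k-r})$ and $\sigma\det(\gamma^\dagger|H^{r,k-r})$. Thus $\overline{\sigma\chi(\gamma)}=\sigma\chi(\gamma^\dagger)$ for every $\sigma$, including the identity, and
\[
 |\sigma\chi(\gamma)|^2=\sigma\bigl(\chi(\gamma)\chi(\gamma^\dagger)\bigr)=\sigma\bigl(|\chi(\gamma)|^2\bigr)=1 .
\]
By Kronecker's theorem, an algebraic integer all of whose conjugates have modulus one is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:descent}]
Take $A$ and $O$ as in Lemma \ref{L:flat}. After shrinking $O$, the local systems
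\[
 \mathbb H_k=\bW_k/\bW_{k-1}
 \qquad\text{and}\qquad
 \mathbb L=\bigotimes_{p=1}^n\det\bigl(\bV_\bC/\overline{\bE}_p\bigr)
\]
have trivial monodromy about $Z$, so they extend to $O$. Project $\Fe^p$ to the canonical extension of $\bV_\bC/\overline{\bE}_p$. By \eqref{E:opposite} this is an isomorphism at each point of $A$. Taking determinants, we find that $\Ge\simeq\mathbb L\otimes\cO$ near $A$.

Along $A$ the fibres of $\mathbb H_k$ are polarizable integral Hodge structures. By \eqref{E:opposite} their Hodge filtrations are induced by the $\bE_p$, and so are locally constant. A loop in $A$ therefore acts on the fibre $H_k$ by an automorphism $\gamma_k$ as in Lemma \ref{L:root}. By \eqref{E:opposite} again, it acts on $\mathbb L$ by
\[
 \prod_k\prod_{p=1}^n\det(\gamma_k|F^pH_k)=\prod_k\chi(\gamma_k),
\]
which is a root of unity. Since $\pi_1(A)$ is finitely generated, a power of $\mathbb L$ is trivial on $A$, hence near $A$. So a power of $\Ge$ is trivial near $A$.

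As $f$ is proper and $X$ is compact, a single power $\Ge^m$ is trivial over the preimages of the members of an open cover of $X$. As $X$ is normal and the fibres are connected, $f_*\cO_{\olB}=\cO_X$. Thus $L=f_*\Ge^m$ is a line bundle, and $f^*L\simeq\Ge^m$.

Finally, $Q$ identifies $\Ve/\Fe^p$ with the dual of $\Fe^{n+1-p}$ and trivializes $(\det\Ve)^2$. So $(\det\Fe^p)^2\simeq(\det\Fe^{n+1-p})^2$. For even $n$ this gives $\Ge^2\simeq\Le^4$. For $n=1$ we have $\Ge=\Le$.
\end{proof}

\subsection{An example in weight three}\label{S:example}

It is known that an individual Hodge line bundle may fail to be semiample; see the examples in \cite{BFMT}. The same can happen to $\Le$, because Hilbert modular forms of non-parallel weight are cusp forms. We refer to \cite{vdG} for Hilbert modular surfaces.

Let $K$ be a real quadratic field with embeddings $\sigma_1,\sigma_2$. Let $B$ be a Hilbert modular surface for $K$ of neat level, and $\olB$ a smooth projective toroidal compactification with simple normal crossing boundary. The standard weight one variation $\mathbb S$ has fibre $K^2$ and a $K$--bilinear symplectic form $\psi$. Over $\mathbb R$ it splits as $\mathbb S_1\oplus\mathbb S_2$, with extended Hodge lines $\lambda_1$ and $\lambda_2$.

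Give $R=K^2$ the quadratic form $q=\alpha(x^2+y^2)$, where $\sigma_1\alpha<0<\sigma_2\alpha$, and write $R\otimes_\bQ\mathbb R=R_1\oplus R_2$. Declare the two isotropic lines in $R_{1,\bC}$ to be of types $(2,0)$ and $(0,2)$, and $R_2$ to be of type $(1,1)$. Then $\bV=\mathbb S\otimes_KR$ has weight three and is polarized by $\mathrm{Tr}_{K/\bQ}(\psi\otimes q)$. On $B$ we have
\[
 F^3=\lambda_1\otimes R^{2,0},\qquad
 F^2=(\mathbb S_1\otimes R^{2,0}\otimes\cO_B)\oplus(\lambda_2\otimes R^{1,1}).
\]
It follows that $\Le\simeq\lambda_1\otimes\lambda_2^2$, whereas $\Ge\simeq(\lambda_1\otimes\lambda_2)^2$.

The period map is an immersion. Over each cusp the weight filtration is fixed and the graded Hodge structures are locally constant. So $X$ is the Baily--Borel compactification of $B$, and the conjecture holds.

A section of $\Le^m$, $m>0$, is a modular form of weight $(m,2m)$. Its value on the boundary over a cusp is its constant Fourier coefficient. The stabilizer of the cusp multiplies this coefficient by $\sigma_1(\eta)^m\sigma_2(\eta)^{2m}$ for some unit $\eta$ of infinite order. This factor has modulus $|\sigma_2(\eta)|^m\ne1$, so the coefficient is zero. Thus $\Le$ is not semiample. By Theorem \ref{T:ample}, no positive power of it is the pullback of a holomorphic line bundle on $X$. Tate twists give the same example in every odd weight $n\ge3$.

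\appendix
\section{Standard facts on degenerations}\label{S:app}

\subsection{The canonical extension}\label{S:local}

Let $U$ be a coordinate polydisc centered at $b\in Z_J^*$, with $Z\cap U=\{\prod_{j\in J}t_j=0\}$. Let $V$ be the space of multivalued flat rational sections on $U\cap B$, and $N_j$ the commuting logarithms of monodromy. Twisting by $\exp(\sum_jN_j\log t_j/2\pi\sqrt{-1})$ identifies $\Ve|_U$ with $V\otimes\cO_U$. By the nilpotent orbit theorem \cite[(4.12)]{Sc}, the Hodge filtration becomes a holomorphic family of flags $F(x)$ in $V_\bC$, defined for all $x\in U$. For $I\subset J$ put
\[
 \nabla^I=d+\frac1{2\pi\sqrt{-1}}\sum_{j\in J\setminus I}N_j\,\frac{dt_j}{t_j}
 \qquad\text{on } V\otimes\cO_{Z_I\cap U}.
\]
Then $\nabla^\emptyset$ is the given connection. Restricting Griffiths transversality to $Z_I$ shows that $\nabla^I$ carries $F^p$ into $F^{p-1}$.

\subsection{Limiting mixed Hodge structures}\label{S:lmhs}

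\begin{theorem}[{Schmid \cite[(6.16)]{Sc}, Cattani--Kaplan \cite[(3.3)]{CK82}; see also \cite[\S2]{CK89}}]\label{T:lmhs}
Let $I\subset I'\subset J$.
\begin{enumerate}
\item[(a)] The operators $\sum_{i\in I}a_iN_i$ with all $a_i>0$ have the same weight filtration $W^I$, which we center at $n$. In particular $N_iW^I_k\subset W^I_{k-2}$ for $i\in I$.
\item[(b)] The triple $(V,W^J,F(b))$ is a mixed Hodge structure, and each $N_j$ is a morphism of type $(-1,-1)$. The graded pieces are polarized by $Q$ and $\sum_{j\in J}N_j$, through the Lefschetz decomposition.
\item[(c)] If all $a_j>0$, then $W^{I'}$ induces on $\Gr_k^{W^I}$ the weight filtration of $\sum_{j\in I'\setminus I}a_jN_j$, centered at $k$.
\end{enumerate}
\end{theorem}

In the chart $U$ we have $\cW^I=W^I\otimes\cO$, and $\nabla^I$ preserves this filtration. By (a) the $N_i$, $i\in I$, act as zero on $\cH^I$. So the connection that $\nabla^I$ induces on $\cH^I$ is independent of the chart.

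\subsection{The Hodge metric in one variable}

\begin{theorem}[Schmid]\label{T:norm}
Consider a polarized variation of Hodge structure on the punctured disc, with unipotent monodromy. Let $s$ be a holomorphic section of its canonical extension with $s(0)\ne0$. Then for some $c>0$ and all small $t\neq0$,
\[
 (\log|t|^{-1})^{-c}\ \le\ \|s(t)\|\ \le\ (\log|t|^{-1})^{c}.
\]
\end{theorem}

The upper bound follows from \cite[(6.6)]{Sc}. The lower bound follows from the upper bound for the dual variation.

\end{document}
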